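\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\tp}{\tilde{\mathbf p}}

\begin{document}

\title{Pareto Optimal Spectrum Sharing With Imperfect Monitoring: The Exact Payoff Region and the Patience It Requires}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Selfish secondary users who observe only a noisy distress signal can be induced to take turns on a channel with no loss of efficiency. Xiao and van der Schaar proved this for a simplex of operating points and for discount factors above a threshold. We determine the whole region for any number of users. Up to closure, the Pareto optimal equilibrium payoffs form an explicit polytope, and they exist if and only if this polytope has nonempty interior. With three or more users it can have nonempty interior when the known simplex is empty. We give a finite test for whether the entire polytope is achieved at some discount factor below one, and a three-user network in which it is not. For symmetric networks we determine the largest discount rate that permits Pareto optimality to within a factor of one minus the false alarm probability. The policy that does this is a round robin in which a turn is repeated after a distress signal. It is exactly optimal for two users, for three users with false alarm probability at most one half, and for any number of sufficiently patient users.
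\end{abstract}

\section{Introduction}
When secondary users (SUs) interfere strongly with one another, the spectrum is used efficiently only if they transmit one at a time. A selfish SU would like to transmit out of turn, so the schedule must deter it. Threats of collective punishment \cite{EPT} do so under perfect monitoring. Under imperfect monitoring they are triggered by false alarms and waste the channel. The folk theorem of \cite{FLM} does not apply when the only feedback is one bit per slot.

Xiao and van der Schaar \cite{XS} showed that one bit can be enough: a distress signal shifts future slots from the silent SUs to the transmitting SU, and nothing is wasted. Their main theorem gives conditions under which a simplex of Pareto optimal payoffs, defined by one lower bound per SU, is self-generating. Van der Schaar, Xiao and Zame \cite{SXZ} extended this to a wider class of games. For two players they also identified all efficient equilibrium payoffs and proved that this set stops growing at a discount factor below one. For more players, both papers work with simplices of this form.

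The general theory describes the limit of the equilibrium payoff set as the discount factor tends to one. Fudenberg and Levine \cite{FL} write it as an intersection of half-spaces, with one linear program for each direction. Fudenberg, Levine and Takahashi \cite{FLT} adapt this method to a face of the feasible set, and H\"orner, Takahashi and Vieille \cite{HTV} show that the pure-strategy limit set is a polytope. As observed in \cite{SXZ}, the method does not by itself say which games have efficient equilibria, or how patient the players must be.

In this paper we answer three questions for an arbitrary number $N$ of SUs.
\begin{itemize}
\item \emph{Which Pareto optimal points are achievable?} Theorem~\ref{thm:region} solves the programs of \cite{FL,FLT} in closed form and gives an exact criterion for existence. The simplex of \cite{XS} is in general not the largest self-generating set. In a ring network it requires a certain parameter to be at most $1/N$, whereas any value below $1/2$ will do.
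\item \emph{Is the whole region achieved by impatient SUs?} Theorem~\ref{thm:whole} gives a necessary and sufficient test and bounds the required discount factor. The two-player conclusion of \cite{SXZ} fails for three players.
\item \emph{How impatient can the SUs be?} For symmetric networks, Theorem~\ref{thm:rr} gives an impossibility bound for all policies and a simple policy that nearly or exactly meets it. In a five-user example, the discount factor needed for Pareto optimality is between $0.725$ and $0.732$, while the policy of \cite{XS} needs $0.884$.
\end{itemize}

Section~\ref{sec:model} describes the system and Section~\ref{sec:form} formulates the problem. Section~\ref{sec:solve} states the results, Section~\ref{sec:ex} gives examples, and Section~\ref{sec:concl} concludes. Complete proofs are in the appendices.

\section{System Model}\label{sec:model}
We use the model of \cite{XS}. There are $N\ge2$ SUs. SU $i$ chooses a power $p_i$ from a finite set $\mathcal P_i$ containing $0$. Its payoff $u_i(\mathbf p)$ is nonnegative and vanishes when $p_i=0$. A profile $\mathbf p$ is \emph{feasible} if it meets the interference temperature constraint $\sum_i p_ig_{i0}\le I$. After each slot, a spectrum server either broadcasts a distress signal (outcome $y_0$) or stays silent (outcome $y_1$). The probability $\rho(y_0|\mathbf p)$ is nondecreasing in every power level.

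Let $\tp^i$ be the feasible profile that is best for SU $i$. In it only SU $i$ transmits, and we call SU $i$ \emph{active}. We scale payoffs so that $u_i(\tp^i)=1$, and we write
\[
q_i=\rho(y_1|\tp^i),\qquad r_i=1-q_i .
\]
Thus $r_i$ is a false alarm probability. We assume the following.
\begin{itemize}
\item[(A1)] $\sum_i u_i(\mathbf p)<1$ for every feasible $\mathbf p\notin\{\tp^1,\dots,\tp^N\}$.
\item[(A2)] $u_j(p_j,\tp^i_{-j})>0$ whenever $j\ne i$ and $p_j>0$.
\item[(A3)] $0<q_i<1$ for all $i$.
\end{itemize}
The first two are the strong interference and positivity properties used in \cite{XS}. The third holds, for example, with Gaussian measurement errors. The Pareto boundary is the simplex $\Delta=\{x\ge0:\sum_ix_i=1\}$, whose vertices are the unit vectors $e_i$. Interiors are taken relative to the hyperplane $H=\{x:\sum_i x_i=1\}$.

\section{Formulation of the Policy Design Problem}\label{sec:form}
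\subsection{The Repeated Game}
A policy assigns a feasible profile to every history of outcomes. SU $i$ maximizes $(1-\delta)\,\mathbb E\sum_{t\ge0}\delta^tu_i(\mathbf p^t)$, where $0<\delta<1$. We call
\[
\theta=(1-\delta)/\delta
\]
the \emph{discount rate}. A policy is \emph{deviation-proof} if it is a perfect public equilibrium (PPE). The designer wants to know
\[
E(\delta)=\{x\in\Delta:\ x\text{ is the payoff of a deviation-proof policy}\}.
\]

As in \cite{XS}, for $j\neq i$ let
\[
b_{ij}=\max_{p_j>0}\frac{r_i-\rho(y_0|p_j,\tp^i_{-j})}{u_j(p_j,\tp^i_{-j})}.
\]
\emph{Condition 1} is that $b_{ij}<0$ for all $i\ne j$. When it holds, put
\[
a_{ij}=-1/b_{ij},\qquad a_i=\sum_{j\ne i}a_{ij},\qquad \mu_{ij}=q_ia_{ij}.
\]
\emph{Condition 2} is that, for every $i$, the inequalities
\begin{equation}\label{eq:active}
1-u_i(p_i,\tp^i_{-i})\ \ge\ D\,\big(\rho(y_0|p_i,\tp^i_{-i})-r_i\big)\qquad\text{for all }p_i\in\mathcal P_i
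\end{equation}
hold with $D=a_i$. Let $\kappa_i\in[0,\infty]$ be the supremum of the numbers $\kappa$ for which they hold with $D=a_i+\kappa$. If $\tilde p^i_i$ is the largest power level of SU $i$, then Condition~2 holds for $i$ and $\kappa_i=\infty$.

Under these conditions, \cite[Theorem~1]{XS} achieves the simplex
\[
\mathcal B=\{x\in\Delta:\ x_j\ge\max\nolimits_{i\ne j}\mu_{ij}\text{ for all }j\}
\]
when $\delta$ is above an explicit threshold.

\subsection{Decomposition of Payoffs}
Define
\[
\mathcal D_i=\Big\{d\in\mathbb R^N:\ \sum_jd_j=0,\quad d_j\ge a_{ij}\ (j\ne i),\quad -d_i\le a_i+\kappa_i\Big\}.
\]
For $d\in\mathcal D_i$, put $Z^0=e_i+q_id$ and $Z^1=e_i-r_id$. We say that the pair $(i,d)$ \emph{decomposes $x$ on a set $W$} if both points
\begin{equation}\label{eq:dec}
w^y=x+\theta(x-Z^y),\qquad y=0,1,
\end{equation}
belong to $W$. Here SU $i$ is active, $w^0$ is the continuation payoff after a distress signal, and $w^1=w^0+\theta d$ is the continuation payoff after silence. The following lemma is the self-generation principle of \cite{APS} in this model.

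\begin{lemma}\label{lem:aps}
If Condition 1 or 2 fails, then $E(\delta)$ is empty for every $\delta$. If both hold, then $E(\delta)$ is compact and is the largest set $W\subseteq\Delta$ all of whose points can be decomposed on $W$. If $E(\delta)\neq\emptyset$, then for every $i$ some point of $E(\delta)$ is decomposed on $E(\delta)$ with SU $i$ active.
\end{lemma}

The proof is in Appendix~\ref{app:aps}. From now on we assume Conditions 1 and 2. Unlike the policy of \cite{XS}, we allow $d_j>a_{ij}$. Transfers larger than deterrence requires are the source of the gains below.

\section{Solving the Policy Design Problem}\label{sec:solve}
\subsection{The Set of Pareto Optimal Equilibrium Payoffs}
Let $d^i\in\mathcal D_i$ be the vector with $d^i_j=a_{ij}$ for $j\ne i$. For $c\in\mathbb R^N$, with smallest and largest entries $c_{\min}$ and $c_{\max}$, put
\begin{equation}\label{eq:m}
m_i(c)=c_i+\max\big\{0,\ q_i[\,c\cdot d^i-\kappa_i(c_i-c_{\min})],\ -r_i[\,c\cdot d^i+\kappa_i(c_{\max}-c_i)]\big\},
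\end{equation}
where $\infty\cdot0=0$. Let $m(c)=\min_im_i(c)$ and
\[
Q=\{x\in\Delta:\ c\cdot x\ge m(c)\text{ for all }c\in\mathbb R^N\}.
\]

\begin{theorem}\label{thm:region}
The set $Q$ is a polytope, possibly empty, and the following hold.
\begin{enumerate}
\item $E(\delta)\subseteq Q$ for every $\delta$.
\item $E(\delta)$ is nonempty for some $\delta$ if and only if $Q$ has nonempty interior.
\item Every interior point $x$ of $Q$ belongs to $E(\delta)$ for all $\delta$ close enough to $1$. If $K=\max_i(a_i+\kappa_i)$ is finite and $x$ is at distance $\epsilon$ from the boundary of $Q$, it suffices that $\theta\le\epsilon^2/(4(1+K)^2)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The arguments for parts 1 and 3 follow the half-space method of \cite{FL,FLT}. For part 2, we show that the transfers in any Pareto optimal equilibrium span the directions of $H$. See Appendix~\ref{app:region}.
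\end{IEEEproof}

The policy in part 3 is distributed. Every SU stores a vector $w$, initially $x$. In each slot it finds the pair $(i,d)$ that minimizes $\max_y\|w+\theta(w-Z^y)-x\|$, using a common rule to break ties. SU $i$ transmits, and all SUs update $w$ by \eqref{eq:dec}.

When no $\kappa_i$ is finite, the region depends only on the numbers $\mu_{ij}$. Let $\mathcal C$ be the set of vectors $c\ge0$ such that, for every $i$,
\[
\text{either}\quad c_i\ge1,\qquad\text{or}\quad c_i=0\ \text{ and }\ \sum_{j\ne i}\mu_{ij}c_j\ge1 .
\]

\begin{corollary}\label{cor:C}
Suppose that $\kappa_i=\infty$ for all $i$. Pareto optimal equilibria exist for some $\delta$ if and only if
\[
Q'=\{x\in\Delta:\ c\cdot x\ge1\text{ for all }c\in\mathcal C\}
\]
has nonempty interior, and in that case $Q=Q'$. If $N=3$ and $q_ia_i<1$ for all $i$, then $Q'$ consists of the $x\in\Delta$ with
\begin{equation}\label{eq:three}
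x_j\ge\min_{i\ne j}\mu_{ij}\quad\text{for all }j,\qquad (1-q_ia_i)\,x_j\ge\mu_{ij}\,x_i\quad\text{for all }i\ne j.
\end{equation}
\end{corollary}

\begin{remark}
Mixed and private strategies add no Pareto optimal payoffs. In a Nash equilibrium that plays feasible profiles and has payoff in $\Delta$, every slot uses some $\tp^i$, by (A1). Independent randomization cannot produce two of these profiles without producing others. By induction, play is therefore a deterministic function of the public history. By (A3) every public history has positive probability, so this function is a PPE.
\end{remark}

\subsection{Achieving the Whole Set With Impatient Users}
Suppose that $Q$ has nonempty interior. For a vertex $v$ of $Q$, let $\theta_v$ be the largest discount rate at which $v$ can be decomposed on $Q$, with $\theta_v=0$ if there is none. It is found by $N$ linear programs in the variables $(\theta,\theta d)$. Put
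\[
\delta_0=\frac1{1+\min_v\theta_v}.
\]
We call a network \emph{symmetric} if $q_i=q$, $a_{ij}=a$ and $\kappa_i=\infty$ for all $i\ne j$. For such a network we write $r=1-q$ and
\[
\Gamma=1/a-Nq .
\]
By Corollary~\ref{cor:C}, it has Pareto optimal equilibria if and only if $\Gamma>0$, and then $Q=\mathcal B=\{x\in\Delta:x_j\ge qa\ \forall j\}$.

\begin{theorem}\label{thm:whole}
Suppose that $Q$ has nonempty interior.
\begin{enumerate}
\item $E(\delta)\neq Q$ if $\delta<\delta_0$, and $E(\delta)=Q$ if $\delta\ge1-(1-\delta_0)/N$. In particular, $E(\delta)$ is constant for all $\delta$ near $1$ if and only if $\delta_0<1$.
\item The factor $N$ is sharp. In a symmetric network, $E(\delta)=Q$ if and only if $\delta\ge1-(1-\delta_0)/N$, which is equivalent to
\begin{equation}\label{eq:old}
\theta\le\frac{\Gamma}{(N-1)(N+\Gamma)} .
\end{equation}
\item There is a network with $N=3$ and $\delta_0=1$.
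\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Every point of $Q$ puts weight at least $1/N$ on some vertex, and we use the decomposition of that vertex. This device goes back to Sorin \cite{Sorin}. See Appendix~\ref{app:whole}.
\end{IEEEproof}

Inequality \eqref{eq:old} is the threshold of \cite{XS} in the symmetric case. It is thus the right threshold for achieving all of $Q$. We show next that Pareto optimality itself can need much less patience.

\subsection{The Least Patience Needed for Pareto Optimality}
Consider the following \emph{round robin with repeats}. The SUs transmit in a fixed cyclic order. After a distress signal the active SU transmits again, and after silence the turn passes to the next SU. Define the increasing polynomial
\[
P(t)=\sum_{k=0}^{N-1}\big((1+t)^k-1\big)=\sum_{k=1}^{N-1}\binom N{k+1}t^k .
\]

\begin{theorem}\label{thm:rr}
Consider a symmetric network with $\Gamma>0$.
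\begin{enumerate}
\item If $E(\delta)\ne\emptyset$, then $P(\theta)\le\Gamma$.
\item The round robin with repeats is Pareto optimal. It is deviation-proof if and only if
\begin{equation}\label{eq:rr}
q\,P(\theta/q)\le\Gamma .
\end{equation}
\item Suppose that $N=2$, or that $N=3$ and $q\ge1/2$, or that $\theta\le q/N^4$. Then $E(\delta)\ne\emptyset$ if and only if \eqref{eq:rr} holds.
\end{enumerate}
In particular, let $\theta^+>0$ solve $P(\theta^+)=\Gamma$. No Pareto optimal equilibrium exists for $\theta>\theta^+$, and one exists for every $\theta\le q^{(N-2)/(N-1)}\,\theta^+$.
\end{theorem}
\begin{IEEEproof}
For part 1 we follow the sum of the $k$ smallest continuation payoffs along a run of silent slots. For part 3 we examine an equilibrium payoff that is as evenly spread as possible. See Appendix~\ref{app:rr}.
\end{IEEEproof}

As $a\to0$, \eqref{eq:old} still demands $\delta\ge1-1/N$, while the discount factor needed for \eqref{eq:rr} tends to $0$. As $\Gamma\to0$, the discount rate allowed by \eqref{eq:rr} is asymptotically twice the one allowed by \eqref{eq:old}.

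\begin{remark}\label{rem:fail}
Part 3 is false without some restriction. Take $N=3$, $q=1/40$, $\Gamma=3$ and $\theta=1/4$. Then \eqref{eq:old} holds, so $E(\delta)=Q$. But $qP(\theta/q)=3.25>\Gamma$.
\end{remark}

\section{Examples and Numerical Results}\label{sec:ex}
Any positive numbers $a_{ij}$ and any common value $q_i=q\in(0,1)$ arise from an actual network. Take $\mathcal P_i=\{0,1\}$, $g_{i0}=I=1$, and Shannon throughput as the payoff. Choose the measurement error so that one transmitter causes a distress signal with probability $1-q$, and two transmitters with probability $1-q+\xi$, where $\xi>0$ is small. Choose the cross gain $g_{ij}$ so that the scaled throughput of SU $j$ against SU $i$ is $\xi a_{ij}$. Then (A1)--(A3) hold and every $\kappa_i$ is infinite. In the next two examples, indices are taken modulo $N$.

\begin{example}[A ring]
Let $\mu_{i,i+1}=\alpha<1/2$, and let all other $\mu_{ij}$ equal $\gamma<(1-2\alpha)/N$. The simplex $\mathcal B$ is empty as soon as $\alpha>1/N$. Nevertheless the equal split is interior to $Q$, so it is achievable.

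To see this, let $c\in\mathcal C$ have a zero entry, and suppose that $\sum_jc_j\le N$. If $c_i=0$, then $\alpha c_{i+1}\ge1-\gamma N>2\alpha$. So each zero is followed by an entry above $2$, and all remaining entries are at least $1$. This gives $\sum_jc_j>N$, a contradiction. Hence the equal split satisfies $c\cdot x>1$ for every $c\in\mathcal C$ with a zero entry. These vectors form finitely many polyhedra, whose vertices suffice to define $Q'$. The claim follows from Corollary~\ref{cor:C}.
\end{example}

\begin{example}[Three users]\label{ex:three}
Let $N=3$, $\mu_{i,i+1}=0.3$ and $\mu_{i,i-1}=0.1$. The inequalities \eqref{eq:three} read $x_j\ge0.1$, $2x_{i+1}\ge x_i$ and $6x_{i-1}\ge x_i$. The middle family cuts out the triangle with vertices
\[
\tfrac17(4,2,1),\qquad \tfrac17(1,4,2),\qquad \tfrac17(2,1,4),
\]
and these vertices satisfy the other inequalities. So $Q$ is this triangle. It covers $1/7$ of the Pareto boundary, while $\mathcal B$ covers $1/100$.
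\end{example}

Table~\ref{tab:delta} evaluates Theorem~\ref{thm:rr} at a false alarm probability of $10\%$.

\begin{table}[h]
\centering
\caption{Discount factors for symmetric networks with $q=0.9$ and $a=0.1$.}\label{tab:delta}
\begin{tabular}{|c|c|c|}
\hline
$N$ & Threshold \eqref{eq:old} of \cite{XS} & Least $\delta$ with $E(\delta)\ne\emptyset$\\
\hline
2 & 0.554 & 0.109\\
3 & 0.738 & 0.393\\
5 & 0.884 & between 0.725 and 0.732\\
10 & 0.990 & between 0.9794 and 0.9796\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:concl}
We have found the closure of the set of Pareto optimal operating points that deviation-proof policies can reach with one bit of noisy feedback. We have also decided when this set is nonempty and when impatient users can reach all of it. In symmetric networks, a round robin with repeats tolerates a discount rate at least $q$ times that of any Pareto optimal deviation-proof policy. Two problems remain. We have not found the exact threshold for symmetric networks outside the cases of Theorem~\ref{thm:rr}, part 3, and Remark~\ref{rem:fail} shows that \eqref{eq:rr} is not always the answer. We also have no exact description of $E(\delta)$ at those discount factors where it is a nonempty proper subset of $Q$.

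\appendices
\section{Proof of Lemma~\ref{lem:aps}}\label{app:aps}
The policies form a compact set in the product topology, payoffs are continuous, and the equilibrium inequalities are closed. So $E(\delta)$ is compact.

Take a PPE with payoff $x\in\Delta$. By (A1), the first-slot payoff and the two continuation payoffs all have coordinate sum at most $1$. So the first profile is some $\tp^i$. By (A3), both continuation payoffs $w^0,w^1$ have sum $1$, and hence lie in $E(\delta)$. With $d=(w^1-w^0)/\theta$, the identity $x=(1-\delta)e_i+\delta(r_iw^0+q_iw^1)$ is equivalent to \eqref{eq:dec}.

An SU $j\ne i$ gains nothing from a one-slot deviation if and only if
\[
u_j(p_j,\tp^i_{-j})\le d_j\big(\rho(y_0|p_j,\tp^i_{-j})-r_i\big)\qquad\text{for all }p_j>0 .
\]
By (A2) and the monotonicity of $\rho$, this says that $b_{ij}<0$ and $d_j\ge a_{ij}$. SU $i$ gains nothing if and only if \eqref{eq:active} holds with $D=-d_i$, where $-d_i\ge a_i$. Powers $p_i\le\tilde p^i_i$ satisfy \eqref{eq:active} for every $D\ge0$. For larger powers, the right side of \eqref{eq:active} is nondecreasing in $D$. So the incentive constraints hold exactly when Conditions 1 and 2 hold for this $i$ and $d\in\mathcal D_i$.

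Each SU $j\ne i$ could secure a positive payoff by transmitting in the first slot, so $x_j>0$. Thus every SU is active after some history. Applying the previous paragraph at these histories gives Conditions 1 and 2 for all SUs, and also the last claim of the lemma.

Conversely, let every point of $W\subseteq\Delta$ be decomposable on $W$. Iterating the decompositions from $x\in W$ defines a policy with payoff $x$ and no profitable one-slot deviation. This policy is a PPE \cite{APS}. \hfill$\blacksquare$

\section{Proofs of Theorem~\ref{thm:region} and Corollary~\ref{cor:C}}\label{app:region}
\subsection{The Function $m$ and the Set $Q$}
The elements of $\mathcal D_i$ are the vectors $d^i+\sum_{j\ne i}s_j(e_j-e_i)$ with $s\ge0$ and $\sum_j s_j\le\kappa_i$. So $c\cdot d$ ranges over the closed, possibly unbounded, interval from $c\cdot d^i-\kappa_i(c_i-c_{\min})$ to $c\cdot d^i+\kappa_i(c_{\max}-c_i)$. Also,
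\[
\max_y c\cdot Z^y=c_i+\max\{q_i\,c\cdot d,\ -r_i\,c\cdot d\}.
\]
This is smallest when $c\cdot d$ is as close to $0$ as possible. Therefore
\begin{equation}\label{eq:minmax}
m(c)=\min_{i,\ d\in\mathcal D_i}\ \max_{y}\ c\cdot Z^y ,
\end{equation}
and the minimum is attained.

Fix an ordering of the entries of $c$. Then each condition $m_i(c)\ge t$ is a disjunction of three systems of weak linear inequalities in $(c,t)$. For example, when $\kappa_i=\infty$ the second system is $c_i=c_{\min}$, $c_i+q_i\,c\cdot d^i\ge t$. So $\{(c,t):m(c)\ge t\}$ is a finite union of polyhedral cones. The inequalities $c\cdot x\ge t$ given by their finitely many generators define $Q$. Hence $Q$ is a polytope.

\subsection{Part 1}
Let $x$ minimize $c\cdot x$ over $E(\delta)$, and decompose it on $E(\delta)$. Since $c\cdot w^y\ge c\cdot x$, equation \eqref{eq:dec} gives $c\cdot x\ge c\cdot Z^y$ for both $y$. By \eqref{eq:minmax}, $c\cdot x\ge m(c)$.

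\subsection{Part 3}
Let $x$ be at distance $\epsilon>0$ from the boundary of $Q$. Let $c$ be a unit vector with zero coordinate sum. Then $x-\epsilon c\in Q$, so by \eqref{eq:minmax} some pair $(i,d)$ satisfies
\begin{equation}\label{eq:margin}
c\cdot(x-Z^y)\ge\epsilon,\qquad y=0,1 .
\end{equation}
If $K<\infty$, every pair has $\|x-Z^y\|\le\|x-e_i\|+\|d\|\le L$, where $L=\sqrt2(1+K)$. If $K=\infty$, replace $\epsilon$ by $\epsilon/2$. Each pair then satisfies \eqref{eq:margin} on a neighborhood of its $c$. By compactness of the sphere finitely many pairs suffice, and we let $L$ bound $\|x-Z^y\|$ for them. In both cases $\epsilon\le L$.

Assume $\theta\le\epsilon^2/(2L^2)$. Let $W\subseteq Q$ be the closed ball in $H$ with center $x$ and radius $\epsilon/2$. For $x+h\in W$, use the pair that belongs to $c=-h/\|h\|$, or any of the chosen pairs if $h=0$. The continuation payoffs of $x+h$ satisfy $w^y-x=(1+\theta)h+\theta(x-Z^y)$. Hence
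\[
\|w^y-x\|^2\le(1+\theta)^2\|h\|^2-2\theta(1+\theta)\epsilon\|h\|+\theta^2L^2 .
\]
The right side is convex in $\|h\|$. At $\|h\|=0$ it is at most $\epsilon^4/(4L^2)\le\epsilon^2/4$. At $\|h\|=\epsilon/2$ it is at most $\epsilon^2/4+\theta(\theta L^2-\epsilon^2/2)\le\epsilon^2/4$. So $w^y\in W$, and Lemma~\ref{lem:aps} gives $W\subseteq E(\delta)$. The pair that minimizes $\max_y\|w^y-x\|$ also keeps both points in $W$, which justifies the policy described after the theorem.

\subsection{Part 2}
Sufficiency follows from part 3. Conversely, let $E(\delta)\neq\emptyset$. By Lemma~\ref{lem:aps}, for every $i$ there is $d(i)\in\mathcal D_i$ such that $\theta d(i)$ is a difference of two points of $E(\delta)$. Suppose that $c$ is orthogonal to all the $d(i)$, and choose $i$ with $c_i=c_{\max}$. Then $\sum_{j\ne i}d_j(i)(c_j-c_i)=0$. All these $d_j(i)$ are positive, so $c$ is constant. Hence $E(\delta)$ affinely spans $H$. Its convex hull has nonempty interior and, by part 1, lies in $Q$. \hfill$\blacksquare$

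\subsection{Proof of Corollary~\ref{cor:C}}
The function $m$ is positively homogeneous, and adding a constant to all entries of $c$ adds that constant to $m(c)$. So $Q$ is cut out of $\Delta$ by the inequalities $c\cdot x\ge1$ with $c_{\min}=0$ and $m(c)\ge1$. Let $c\neq0$ have $c_{\min}=0$. By \eqref{eq:m},
\[
m_i(c)=\sum_{j\ne i}\mu_{ij}c_j\ \text{ if }c_i=0,\qquad m_i(c)=c_i\ \text{ if }0<c_i<c_{\max},\qquad m_i(c)\ge c_i\ \text{ always}.
\]
Thus every $c\in\mathcal C$ with a zero entry has $m(c)\ge1$. The other members of $\mathcal C$ impose no restriction on $\Delta$. So $Q\subseteq Q'$.

If $q_ka_k\ge1$ for some $k$, then $(1,\dots,1)-e_k\in\mathcal C$. This forces $x_k=0$ on $Q'$, so $Q'$ has empty interior. Suppose instead that $q_ka_k<1$ for all $k$. Let $c_{\min}=0$ and $m(c)\ge1$. The first formula above gives $c_{\max}>1$, and then $c\in\mathcal C$. So $Q=Q'$. Theorem~\ref{thm:region} now gives the first statement.

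Let $N=3$. The vectors in $\mathcal C$ whose only nonzero entry is $c_j$ give $x_j\ge\min_{i\ne j}\mu_{ij}$. Those whose only zero entry is $c_i$ form a polyhedron. Its vertices are $c_k=1$, $c_j=(1-\mu_{ik})/\mu_{ij}$, for the two ways of naming the other SUs $j$ and $k$. Substituting $1=x_i+x_j+x_k$ in $c\cdot x\ge1$ gives the remaining inequalities in \eqref{eq:three}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:whole}}\label{app:whole}
\subsection{Part 1}
If $E(\delta)=Q$, then every vertex is decomposed on $Q$, so $\delta\ge\delta_0$.

Now let $\delta_0<1$ and $t=(1-\delta)/(1-\delta_0)\le1/N$. By Carath\'eodory's theorem, any $x\in Q$ can be written as $\lambda v+(1-\lambda)x'$, where $v$ is a vertex, $x'\in Q$ and $\lambda\ge1/N$. Since $Q$ is convex, $v$ can be decomposed on $Q$ at every rate up to $\theta_v$. So some pair $(i,d)$ gives $v=(1-\delta_0)Z^y+\delta_0v^y$ with $v^y\in Q$ for $y=0,1$. Then
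\[
x=(1-\delta)Z^y+\big[\,t\delta_0v^y+(\lambda-t)v+(1-\lambda)x'\,\big].
\]
The weights in the bracket are nonnegative and sum to $\delta$. Hence $(i,d)$ decomposes $x$ on $Q$ at discount factor $\delta$, and $E(\delta)=Q$ by Lemma~\ref{lem:aps} and Theorem~\ref{thm:region}.

Finally, suppose that $E(\delta)$ is constant for $\delta$ near $1$. This constant set is closed and contains the interior of $Q$, so it equals $Q$. Hence $\delta_0<1$.

\subsection{Part 2}
On $Q$, each coordinate ranges over $[qa,\,qa+a\Gamma]$. Any decomposition has $w^0_i-w^1_i\ge\theta(N-1)a$, so $\theta_v\le\Gamma/(N-1)$. The vertices are $v=e_i+qd^i$. For these, the pair $(i,d^i)$ gives $w^0=v$ and $w^1=v+\theta d^i$, and so attains the bound. Hence $1-\delta_0=\Gamma/(N-1+\Gamma)$, and $\delta\ge1-(1-\delta_0)/N$ is equivalent to \eqref{eq:old}.

Conversely, suppose that the equal split is decomposed on $Q$. The active SU has $w^1_i\ge qa$, and each other SU has $w^1_j\ge(1+\theta)/N+\theta ra$. These coordinates sum to $1$, which gives \eqref{eq:old}.

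\subsection{Part 3}
In Example~\ref{ex:three}, the linear forms $\ell(x)=2x_2-x_1$ and $\ell'(x)=2x_3-x_2$ are nonnegative on $Q$ and vanish at $v=\frac17(4,2,1)$. Suppose that $(i,d)$ decomposes $v$ on $Q$ for some $\theta>0$. By \eqref{eq:dec}, $\ell(Z^y)\le0$ and $\ell'(Z^y)\le0$ for both $y$.

Since $e_i=r_iZ^0+q_iZ^1$, we get $\ell(e_i)\le0$ and $\ell'(e_i)\le0$. This forces $i=1$. As $\ell'(e_1)=0$, it also forces $\ell'(Z^0)=0$. So $Z^0=(1-3s/2,\ s,\ s/2)$ with $s=q_1d_2\ge\mu_{12}=0.3$. But then $\ell(Z^0)=7s/2-1>0$, a contradiction. Thus $\theta_v=0$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:rr}}\label{app:rr}
Throughout, $g=1+\theta/q$.

\subsection{Part 2 and the Final Statement}
Let $G=\sum_{k=0}^{N-1}g^k$. Give the active SU $i$ the value $g^{N-1}/G$, the next SU in line $g^{N-2}/G$, and so on down to $1/G$. Call this vector $x$; it lies in $\Delta$. With $d=(x-e_i)/q$, equation \eqref{eq:dec} gives $w^0=x$ and $w^1=gx-(g-1)e_i$. In $w^1$ each inactive SU has moved up one place, and SU $i$ has the value $1/G$. So these vectors are the payoffs of the round robin with repeats.

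The incentive constraints are $d_j=x_j/q\ge a$ for $j\ne i$. They hold if and only if $qG\le1/a$. Since $G=N+P(\theta/q)$, this is \eqref{eq:rr}.

If $\theta\le q^{(N-2)/(N-1)}\theta^+$, then $q^{1-k}\theta^k\le(\theta^+)^k$ for $1\le k\le N-1$. Hence $qP(\theta/q)\le P(\theta^+)=\Gamma$. Together with part 1, this proves the final statement.

\subsection{Part 1}
Suppose that $E(\delta)\ne\emptyset$. Change coordinates to $z_j=(x_j-qa)/(\theta a)$, and let $W$ be the image of $E(\delta)$. By Theorem~\ref{thm:region}, every $z\in W$ satisfies
\[
z\ge0,\qquad \sum_jz_j=S:=\Gamma/\theta .
\]
Decompose $z\in W$, and call its successors $z^0,z^1\in W$. For an inactive SU $j$, write $d_j=a(1+s_j)$ with $s_j\ge0$. Then \eqref{eq:dec} becomes
\begin{equation}\label{eq:z}
z^0_j=(1+\theta)z_j-qs_j,\qquad z^1_j=(1+\theta)z_j+1+rs_j .
\end{equation}
Eliminating $s_j$ gives
\begin{equation}\label{eq:zg}
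z^1_j=gz_j+1-\frac rq\,(z^0_j-z_j).
\end{equation}

Let $F_k(z)$ be the sum of the $k$ smallest coordinates of $z$, so that $F_0=0$ and $F_N=S$. Any $k+1$ SUs include $k$ inactive ones. Since $z^1\ge0$, \eqref{eq:z} gives
\begin{equation}\label{eq:F}
F_{k+1}(z^1)\ge(1+\theta)F_k(z)+k,\qquad 0\le k\le N-1 .
\end{equation}
Put $L_k=((1+\theta)^k-1)/\theta$ and $T_k=\sum_{l<k}L_l$. Then $T_0=0$, $T_{k+1}=(1+\theta)T_k+k$, and $T_N=P(\theta)/\theta$.

Start anywhere in $W$ and follow $N$ silent slots. By \eqref{eq:F} and induction, we reach a point $z^*\in W$ with
\begin{equation}\label{eq:star}
F_k(z^*)\ge T_k\qquad\text{for all }k\le N .
\end{equation}
The case $k=N$ says that $S\ge T_N$, which is part 1.

For later use, put $\eta=S-T_N\ge0$. Following $N-k$ silent slots from any $z\in W$, \eqref{eq:F} gives $\eta\ge(1+\theta)^{N-k}(F_k(z)-T_k)$. Therefore
\begin{equation}\label{eq:upper}
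F_k(z)\le T_k+\eta\qquad\text{for all }z\in W\text{ and }k\le N .
\end{equation}

\subsection{Part 3}
Inequality \eqref{eq:rr} says that $S\ge V$, where
\[
V=\frac{qP(\theta/q)}{\theta}=\sum_{k=1}^{N-1}k\,g^{N-1-k}.
\]
We must prove this when $W\neq\emptyset$. The same sum with $1+\theta$ in place of $g$ equals $T_N$. For $N=2$ we have $V=T_N$, so part 1 suffices.

\subsubsection{The case $N=3$, $q\ge1/2$}
Here $V=2+g$. Choose $z\in W$ whose median coordinate $M$ is as large as possible. By \eqref{eq:z}, every successor $z^1$ has median at least $1$, so $M\ge1$. Let $i$ be active at $z$. Some inactive SU $j$ has $z_j\ge M$, and the other inactive SU has a coordinate of at least $1$ in $z^1$. So $S\ge z^1_j+1$.

If $z^0_j\le z_j$, then \eqref{eq:zg} gives $z^1_j\ge g+1$, and hence $S\ge V$.

Otherwise $z^0_j>M$. The median of $z^0$ is at most $M$, so $z^0_i\le M$. On the other hand, $z^0_i=z^1_i+\sum_{l\ne i}(z^1_l-z^0_l)\ge2$. So $M\ge2$, and \eqref{eq:z} gives $z^1_j\ge3+2\theta$. Hence $S\ge4+2\theta\ge3+\theta/q=V$.

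\subsubsection{The case $N\ge3$, $\theta\le q/N^4$}
Suppose that $S<V$. Put $t=\theta/q\le N^{-4}$. Then $g^{2N}\le e^{2/27}<1.08$ and $g-(1+\theta)=rt$. By the mean value theorem,
\[
\eta<V-T_N\le rt\,g^N\sum_{k=1}^{N-1}k(N-1-k)=rt\,g^N\binom N3 .
\]
It follows that
\begin{equation}\label{eq:small}
\Lambda:=Ng^N\eta<r/5,\qquad \theta S<t\,g^NN^2/2<1/5 .
\end{equation}
Choose $z\in W$ to maximize
\[
\Phi(z)=\sum_{k=1}^{N-1}g^{-k}F_k(z),
\]
and decompose it with active SU $i$.

\emph{Step 1: the coordinates of $z$ are well separated.} Put $f_k=F_k(z)-T_k$, so that $f_0=0$ and $f_N=\eta$. By \eqref{eq:upper}, $f_k\le\eta$. By \eqref{eq:star} and maximality, $\sum_{k=1}^{N-1}g^{-k}f_k\ge0$. Together these give
\[
f_k\ge-(N-2)g^{N-1}\eta\qquad\text{for all }k.
\]
The coordinates of $z$ in increasing order are $L_k+f_{k+1}-f_k$ for $0\le k\le N-1$. Here $|f_{k+1}-f_k|\le\Lambda$ and $L_{k+1}-L_k\ge1$. So any two coordinates differ by at least $1-2\Lambda>3/5$.

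\emph{Step 2: the order is preserved.} Let $z_{\max}$ be the largest coordinate of $z$. Since $z^1_i\ge0$, summing \eqref{eq:z} over $j\ne i$ gives
\[
S\ge(1+\theta)\big(F_{N-1}(z)+z_{\max}-z_i\big)+N-1+r\sum_{j\ne i}s_j .
\]
Subtracting $T_N=(1+\theta)T_{N-1}+N-1$, we obtain
\[
(z_{\max}-z_i)+r\sum_{j\ne i}s_j\le\eta-(1+\theta)f_{N-1}\le\Lambda<r/5 .
\]
By Step 1, $z_i=z_{\max}$. Also $\sum_j s_j<1/5$, so by \eqref{eq:z} the inactive SUs are ordered in the same way in $z$, $z^0$ and $z^1$. Moreover,
\[
z^0_i=S-\sum_{j\ne i}z^0_j\ge(1+\theta)z_i-\theta S,
\]
while $z^0_j\le(1+\theta)z_j$ for $j\neq i$. By \eqref{eq:small} and Step 1, SU $i$ has the largest coordinate of $z^0$ as well.

\emph{Step 3: summation.} For $0\le k\le N-1$, let $J_k$ be the set of the $k$ inactive SUs with the smallest coordinates. By Step 2, the sums of $z$ and $z^0$ over $J_k$ are $F_k(z)$ and $F_k(z^0)$. The sum of $z^1$ over $J_k$ is at most $F_{k+1}(z^1)$, because any $k+1$ SUs include $k$ inactive ones. So \eqref{eq:zg} gives
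\[
F_{k+1}(z^1)\ge gF_k(z)+k-\frac rq\big(F_k(z^0)-F_k(z)\big).
\]
Multiply by $g^{-k-1}$ and sum over $k$:
\[
\Phi(z^1)+g^{-N}S\ \ge\ \Phi(z)+g^{-N}V-\frac r{qg}\big(\Phi(z^0)-\Phi(z)\big).
\]
Neither $\Phi(z^0)$ nor $\Phi(z^1)$ exceeds $\Phi(z)$. Hence $S\ge V$, a contradiction. \hfill$\blacksquare$

\end{document}
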